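\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\A{\mathcal{A}}
\def\fol{{\mathscr{F}}}
\def\sing{{\rm Sing}}
\def\id{{\rm id}}
\def\pr{{\rm pr}}
\def\re{\operatorname{Re}}

\begin{document}

\title[The Milnor number of foliations under homeomorphisms]{On the behavior under homeomorphisms of the Milnor number of non-isolated singularities of foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
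Let $C$ be a compact connected component of the singular set of a one-dimensional holomorphic foliation $\fol$ on a manifold of any dimension. We prove that every topological equivalence preserves the Milnor number of $\fol$ at $C$ modulo twice the divisibility of $c_1(T_\fol)$ on $C$, and that this modulus is optimal. If $C$ is a curve and orientations are preserved, we obtain equality under a condition at one point of each irreducible component; in dimension three, a hyperbolic point suffices, with no differentiability at all. If $\dim C\geq2$, equality can fail even for orientation preserving real-analytic equivalences.
\end{abstract}
\maketitle

\section{Introduction}

The Milnor number of an isolated zero of a holomorphic vector field $\sum P_i\,\partial/\partial z_i$ is the codimension of the ideal $(P_1,\ldots,P_n)$ in the local ring. Camacho, Lins Neto and Sad \cite[Theorem A]{CSL} showed that, for $n\geq 2$, it depends only on the topological type of the induced foliation. G\'omez-Mont, Seade and Verjovsky \cite{GSV} studied this fact through the index of a continuous flow, and also proved the topological invariance of the Chern class of the tangent bundle $T_\fol$ of a foliation by curves.

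Fern\'andez-P\'erez, Costa and Rosas \cite{FCR}, adapting a definition of Parusi\'nski \cite{Par}, attached a Milnor number $\mu(\fol,C)$ to each compact connected component $C$ of the singular set of a one-dimensional foliation $\fol$ on an $n$-dimensional complex manifold $M$. They asked whether
\begin{equation}\label{question}
\mu(\fol,C)=\mu(\fol',\phi(C))
\end{equation}
whenever $\phi$ is a topological equivalence between $\fol$ and $\fol'$. Their main result \cite[Theorem 6.1]{FCR} gives \eqref{question} when $n=3$, the map $\phi$ is a $C^1$ diffeomorphism preserving the orientations of $M$ and of the leaves, and $C$ has arbitrarily small neighborhoods $V$ with $H^1(V,\Z)=0$. Formulas and bounds for $\mu(\fol,C)$ have been studied since then, see \cite{CCR}, but we know of no later progress on \eqref{question}.

Our first goal is to find what an arbitrary homeomorphism preserves. Let $\kappa(\fol,C)\geq0$ be the generator of the group of values of $c_1(T_\fol)$ on $H_2(C,\Z)$. We prove that
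\[
\mu(\fol,C)\equiv\mu(\fol',\phi(C))\pmod{2\kappa(\fol,C)},
\]
with no hypothesis on dimension, regularity, orientation or cohomology (Theorem \ref{congruence}). For each value of $\kappa$ the modulus is the best possible. In particular the answer to the general question is negative: whenever $2\leq\dim C\leq n-2$, there are counterexamples to \eqref{question} in which $M$ is projective, $C$ is smooth and simply connected, and $\phi$ is real-analytic and preserves both orientations (Example \ref{ex2}).

Our second goal is the equality \eqref{question} when $C$ is a curve and $\phi$ is a homeomorphism preserving both orientations (Theorem \ref{curves}). For any $n$, it is enough that $\phi$ be a $C^1$ diffeomorphism near \emph{one} point of each irreducible component of $C$. For $n=3$, this point may be replaced by a point where $\fol$ is hyperbolic. Hence \eqref{question} holds with no differentiability assumption for generic foliations of high degree singular along a given curve in $\P^3$. We also show that $C^1$ equivalences between foliations of $\P^n$ preserve the Milnor numbers of components of every dimension (Corollary \ref{projective}). We do not decide whether \eqref{question} holds for all curves and all homeomorphisms preserving both orientations.

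The proofs replace the derivative of $\phi$ by the symmetric difference $\phi(x+\xi)-\phi(x-\xi)$, which is not linear in $\xi$ but is still odd. The use of odd maps in place of linear ones goes back to Haefliger and Hirsch \cite{HH}, and the topological invariance of the tangent sphere fibration to Thom and Nash \cite{Nash}. Here oddness produces a class $\delta\in H_2(C,\Z)$ that measures the failure of \eqref{question}, and that can be computed locally when $C$ is a curve.

The sections are arranged as follows. Section \ref{sec2} fixes the terminology, and Section \ref{sec3} expresses the Milnor number in cohomological terms. The counterexamples are in Section \ref{sec4}. In Section \ref{sec5} we construct the class $\delta$. Section \ref{sec6} contains the statements and proofs of the invariance theorems.

\section{One-dimensional foliations and their equivalences}\label{sec2}

Let $M$ be a connected complex manifold of dimension $n\geq2$. A one-dimensional holomorphic foliation $\fol$ on $M$ is given by a line bundle $T_\fol$ and a holomorphic morphism $s\colon T_\fol\to TM$ whose zero set $\sing(\fol)$ has codimension at least two. At a regular point $x$, the image of $s$ is the line $T_x\fol$ tangent to the leaf.

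A \emph{topological equivalence} between $(M,\fol)$ and $(M',\fol')$ is a homeomorphism $\phi\colon M\to M'$ that maps $\sing(\fol)$ onto $\sing(\fol')$ and leaves onto leaves. A leaf meets a flow box in countably many plaques, so $\phi$ maps small plaques into plaques. Since $M\setminus\sing(\fol)$ is connected, $\phi$ either preserves the complex orientation of every leaf or reverses that of every leaf. We call $\phi$ \emph{positive} if it preserves the orientation of the manifolds and that of the leaves.

Homology and cohomology have integer coefficients unless we say otherwise. For a closed analytic set $Z\subset M$ we use the duality with Borel--Moore homology
\begin{equation}\label{duality}
H^i(M,M\setminus Z)\cong H^{BM}_{2n-i}(Z).
\end{equation}
It commutes with restriction to open sets and with multiplication by classes of $H^*(M)$; see \cite[\S19.1]{Ful}.

\begin{lemma}\label{extension}
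Let $Z\subset M$ be an analytic set of codimension at least two, and let $L,L'$ be topological complex line bundles on $M$. Every isomorphism $b\colon L\to L'$ over $M\setminus Z$ is homotopic, through isomorphisms, to one that extends to an isomorphism over $M$.
\end{lemma}

\begin{proof}
By \eqref{duality}, $H^i(M,M\setminus Z)=0$ for $i\leq3$. Thus restriction to $M\setminus Z$ is bijective on $H^1$ and on $H^2$. It follows that $c_1(L)=c_1(L')$, so there is an isomorphism $b_0\colon L\to L'$ over $M$. As $H^1$ classifies maps to $\C^*$ up to homotopy, $b/b_0\colon M\setminus Z\to\C^*$ is homotopic to the restriction of a map $M\to\C^*$.
\end{proof}

\section{The Milnor number as a localized Euler class}\label{sec3}

Let $F$ be a complex vector bundle of rank $m$ over a space $X$, and let $s$ be a continuous section with no zeros on an open set $X^*$. We denote by $e(s)\in H^{2m}(X,X^*)$ the pullback by $s$ of the Thom class of $F$. If $s$ comes from a section $s_1$ of a subbundle $F_1$, the Whitney formula gives
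\begin{equation}\label{whitney}
e(s)=e(s_1)\smile c_{\rm top}(F/F_1).
\end{equation}

Let $C$ be a compact connected component of $\sing(\fol)$. After deleting the other components from $M$, we may and do assume that $C=\sing(\fol)$. Put $M^*=M\setminus C$, and let $[M]\in H_{2n}(M,M^*)$ be the orientation class. In \cite{FCR}, $\mu(\fol,C)$ is the intersection number near $C$ of the section $s$ of $TM\otimes T_\fol^*$ with the zero section. In our notation,
\begin{equation}\label{mu}
\mu(\fol,C)=\langle e(s),[M]\rangle.
\end{equation}

\begin{remark}\label{conjugate}
Passing to the conjugate complex structure on $M$ gives a holomorphic foliation with the same leaves, oppositely oriented. The orientations of $M$ and of $TM\otimes T^*_\fol$ are both multiplied by $(-1)^n$, so the Milnor number does not change.
\end{remark}

\begin{definition}
We denote by $\kappa(\fol,C)$ the non-negative generator of the subgroup $\{\langle c_1(T_\fol),a\rangle: a\in H_2(C)\}$ of $\Z$.
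\end{definition}

For a curve $C$, this is the greatest common divisor of the degrees of $T_\fol$ on the irreducible components of $C$.

\section{Examples}\label{sec4}

We twist an isolated singularity by a line bundle and then change the base by a diffeomorphism. Bundles over homeomorphic bases are used in a similar way in the study of Chern numbers; see \cite{Kot}.

Fix $m,j\geq2$ such that $j-1$ divides $m$. The vector field
\[
v=x_2\frac{\partial}{\partial x_1}+\cdots+x_m\frac{\partial}{\partial x_{m-1}}+x_1^j\frac{\partial}{\partial x_m}
\]
vanishes only at $0\in\C^m$, with Milnor number $j$. Put $w_i=\frac{m}{j-1}+i-1$ and $\tau_\lambda(x)=(\lambda^{w_1}x_1,\ldots,\lambda^{w_m}x_m)$ for $\lambda\in\C^*$. Then
\begin{equation}\label{weights}
v(\tau_\lambda x)=\lambda\,\tau_\lambda v(x).
\end{equation}

Let $\A$ be a holomorphic line bundle on a compact connected complex manifold $C$ of dimension $k$, and let $M_\A$ be the total space of $\A^{w_1}\oplus\cdots\oplus\A^{w_m}$. By \eqref{weights}, the copies of $v$ in the local trivializations define a foliation $\fol_\A$ tangent to the fibers. Its singular set is the zero section $C$, and $T^*_{\fol_\A}$ is the pullback of $\A$. The defining section lies in the subbundle of vertical vectors tensored with $\A$. Its Euler class in that subbundle is $j$ times the Thom class of $M_\A\to C$, as we see by restricting to a fiber. Hence \eqref{whitney} gives
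\begin{equation}\label{formula}
\mu(\fol_\A,C)=j\int_Cc_k(TC\otimes\A).
\end{equation}

Suppose that a real-analytic diffeomorphism $\psi$ of $C$ is covered by a real-analytic isomorphism $\A\to\A'$ which is complex-linear on the fibers. The tensor powers of this isomorphism give a real-analytic diffeomorphism $\phi\colon M_\A\to M_{\A'}$, equal on each fiber to some $\tau_\lambda$. Therefore $\phi$ is an equivalence between $\fol_\A$ and $\fol_{\A'}$ that is holomorphic on the leaves. It is positive exactly when $\psi$ preserves orientation. The construction extends to the bundles with fiber $\P^m\supset\C^m$, so the manifolds below may be taken projective.

We apply this to the complex conjugation of $\P^k$. It is covered by the isomorphism $\mathcal O(-1)\to\mathcal O(1)$ that sends $\xi\in\C z$ to the linear form $\eta\mapsto\sum\xi_i\eta_i$ on $\C\bar z$. Hence it is covered by isomorphisms $\mathcal O(a)\to\mathcal O(-a)$. In both examples $a\geq1$, and $\kappa(\fol_\A,C)=a$.

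\begin{example}\label{ex1}
Let $C=\P^1$, $m=2$, $j\in\{2,3\}$, $\A=\mathcal O(a)$ and $\A'=\mathcal O(-a)$. We obtain equivalent foliations on threefolds with Milnor numbers
\[
j(2+a)\qquad\text{and}\qquad j(2-a).
\]
The differences are $4a$ and $6a$, whose greatest common divisor is $2a=2\kappa$. Here $\phi$ preserves the orientation of the leaves and reverses that of the manifolds. Remark \ref{conjugate} turns it into an equivalence with the opposite behavior. Thus neither orientation hypothesis can be removed from \cite[Theorem 6.1]{FCR} or from Theorem \ref{curves}.
\end{example}

\begin{example}\label{ex2}
Let $C=(\P^1)^k$ with $k\geq2$, let $m\geq2$ be arbitrary and take $j=2$. Let $\A$ and $\A'$ be the pullbacks of $\mathcal O(a)$ and $\mathcal O(-a)$ from the first factor, and let $\psi$ be conjugation on the first two factors. Then $\phi$ is positive, and $C$ has arbitrarily small simply connected neighborhoods. If $h_i$ is the class of a point in the $i$-th factor, then $c_k(TC\otimes\A)=\prod_i(2h_i+ah_1)$. By \eqref{formula},
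\[
\mu(\fol_\A,C)=2^k(2+a)\neq2^k(2-a)=\mu(\fol_{\A'},C).
\]
So the statement of \cite[Theorem 6.1]{FCR} becomes false in every dimension $n\geq4$.

For $k=m=2$ the difference is $8a$. Conjugation on $C=\P^2$, with $m=2$ and $j=3$, gives another positive equivalence between fourfolds. Its Milnor numbers are $3(3\pm3a+a^2)$, with difference $18a$. Again the greatest common divisor is $2\kappa$.
\end{example}

\section{The Euler class and odd maps}\label{sec5}

In this section $X$ is a manifold, possibly with boundary, and $X^*\subset X$ is open. Let $E,E'$ be complex vector bundles of rank $n$ on $X$, and let $L$ be a Hermitian line bundle with unit circle bundle $S(L)$. By an \emph{odd map} we mean a continuous fiber preserving map $h$ with $h(-\xi)=-h(\xi)$.

\begin{definition}
A \emph{comparison} of degree $\varepsilon=\pm1$ over $(X,X^*)$ is a quadruple $(s,s',D,H)$ such that:
\begin{enumerate}
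\item $s\colon L\to E$ and $s'\colon L\to E'$ are continuous complex-linear bundle maps;
\item $D\colon E\to E'$ is an odd map that sends each $E_x\setminus0$ to $E'_x\setminus0$ with degree $\varepsilon$;
\item $H_\sigma\colon S(L)\to E'$, $\sigma\in[0,1]$, is a homotopy of odd maps from $D\circ s$ to $s'$, with no zeros over $X^*$.
\end{enumerate}
It is \emph{linear} if $D$ and all the $H_\sigma$ are restrictions of complex-linear maps.
\end{definition}

We regard $s$ and $s'$ as sections of $F=E\otimes L^*$ and $F'=E'\otimes L^*$. They have no zeros on $X^*$.

\begin{proposition}\label{delta}
Every comparison determines a class $\delta\in H^{2n-2}(X,X^*)$ with the following properties:
\begin{enumerate}
\item $e(s')-\varepsilon\,e(s)=2c_1(L)\smile\delta$ in $H^{2n}(X,X^*)$;
\item $\delta$ commutes with pullback by maps of pairs, and is constant in a continuous one-parameter family of comparisons;
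\item $\delta=0$ if the comparison is linear, or if $H$ has no zeros over all of $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pi\colon P=S(L)/\{\pm1\}\to X$ be the circle bundle of $L^2$, and let $P^*=\pi^{-1}(X^*)$. Using singular cochains, form the mapping cone
\[
K^i=C^i(X,X^*)\oplus C^{i-1}(P,P^*),\qquad d(\alpha,\gamma)=(d\alpha,\pi^*\alpha-d\gamma).
\]
It computes the cohomology of $(W,P\cup W|_{X^*})$, where $W$ is the disc bundle of $L^2$. The relative Thom isomorphism therefore gives a natural identification $H^i(K)\cong H^{i-2}(X,X^*)$. Under it, the map $[(\alpha,\gamma)]\mapsto[\alpha]$ is multiplication by $c_1(L^2)=2c_1(L)$.

For $t\in S(L)_x$ and $\xi\in E'_x$, let $\xi/t\in F'_x$ be the linear map that sends $t$ to $\xi$. Since $D$ and $H_\sigma$ are odd, the maps
\[
\begin{aligned}
\hat D&\colon\pi^*F\to F', & \hat D([t],a)&=D(a(t))/t,\\
\hat H_\sigma&\colon P\to F', & \hat H_\sigma([t])&=H_\sigma(t)/t
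\end{aligned}
\]
are well defined. Let $\hat s$ be the section of $\pi^*F$ induced by $s$, and let $\pr\colon\pi^*F\to F$ be the projection. Then $\hat H_0=\hat D\hat s$, $\hat H_1=s'\pi$ and $\pr\,\hat s=s\pi$.

In what follows, cochains on a vector bundle are taken relative to the complement of the zero section. Choose cocycles $u,u'$ representing the Thom classes of $F,F'$. As $\hat D$ has degree $\varepsilon$ on each fiber, there is a $(2n-1)$-cochain $\beta$ on $\pi^*F$ with
\[
d\beta=\hat D^*u'-\varepsilon\,\pr^*u.
\]
Let $I$ be the prism operator of $\hat H$, so that $dI+Id=\hat H_1^*-\hat H_0^*$. It takes values in $C^*(P,P^*)$, because $H$ has no zeros over $X^*$. Put
\[
\alpha=s'^*u'-\varepsilon\,s^*u,\qquad\gamma=Iu'+\hat s^*\beta.
\]
Then $d\alpha=0$ and $d\gamma=\pi^*\alpha$. We define $\delta$ as the class of $(\alpha,\gamma)$ in $H^{2n}(K)$. Property (1) follows at once.

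We check that $\delta$ does not depend on the choices. The relative cohomology of $\pi^*F$ vanishes in degree $2n-1$, so $\beta$ is unique up to a coboundary once $u,u'$ are fixed. If we add $dw,dw'$ to $u,u'$, we may add $\hat D^*w'-\varepsilon\,\pr^*w$ to $\beta$. This adds $d(s'^*w'-\varepsilon s^*w,\,Iw')$ to $(\alpha,\gamma)$.

All the choices can be pulled back, so $\delta$ is natural. A one-parameter family is a comparison over $(X\times[0,1],X^*\times[0,1])$, and the inclusions of the two ends are homotopic. This proves (2).

If the comparison is linear, then $\hat D$ factors through $\pr$ and $\hat H_\sigma$ factors through $\pi$. We can then choose $\beta$ to be a pullback from $F$ and carry out the construction on $X$. This gives $\gamma=\pi^*\gamma_0$ with $d\gamma_0=\alpha$, that is, $(\alpha,\gamma)=d(\gamma_0,0)$. Finally, if $H$ has no zeros, the comparison is a pullback from the pair $(X,X)$, whose cohomology is zero.
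\end{proof}

\section{Invariance of the Milnor number under homeomorphisms}\label{sec6}

Throughout this section $\phi\colon M\to M'$ is a topological equivalence between one-dimensional holomorphic foliations $\fol$ and $\fol'$ on manifolds of dimension $n\geq2$, the set $C$ is a compact connected component of $\sing(\fol)$, and $C'=\phi(C)$. The manifold $M$ may be any connected neighborhood of $C$.

\begin{theorem}\label{congruence}
For every topological equivalence $\phi$,
\[
\mu(\fol,C)\equiv\mu(\fol',C')\pmod{2\kappa(\fol,C)}.
\]
In particular, the parity of the Milnor number is a topological invariant, and so is the number itself when $c_1(T_\fol)$ vanishes in $H^2(C,\Q)$.
\end{theorem}

The last case includes isolated singularities and, more generally, foliations generated by a vector field near $C$. By Examples \ref{ex1} and \ref{ex2}, no larger modulus depending only on $\kappa$ is possible, even for $n=3$, and even for positive real-analytic equivalences when $n=4$.

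For curves we can say more. We call $\phi$ \emph{strictly regular} at $p$ if, in local coordinates, there is an invertible real-linear map $A$ such that
\[
\phi(y)-\phi(x)=A(y-x)+o(|y-x|)\qquad\text{as }x,y\to p.
\]
This holds if $\phi$ is a $C^1$ diffeomorphism near $p$. When $n=3$ and $C$ is a curve, we call $p\in C$ a \emph{hyperbolic point} if the linear part at $p$ of a vector field generating $\fol$ has two nonzero eigenvalues whose quotient is not real.

\begin{theorem}\label{curves}
Assume that $C$ is a curve and that the homeomorphism $\phi$ is positive. Suppose that each irreducible component $Z$ of $C$ satisfies at least one of the following conditions:
\begin{enumerate}
\item $T_\fol$ has degree zero on $Z$;
\item $\phi$ is strictly regular at some point of $Z$;
\item $n=3$ and $Z$ contains a hyperbolic point of $\fol$.
\end{enumerate}
Then $\mu(\fol,C)=\mu(\fol',C')$.
\end{theorem}

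In a threefold $C$ is a point or a curve. Thus the two theorems contain \cite[Theorem 6.1]{FCR}, and show that its hypothesis on $H^1$ is unnecessary.

\begin{remark}
Condition (3) involves only $\fol$, and it is generic in the following sense. Let $Z\subset\P^3$ be a reduced curve, and let $d$ be so large that $\mathcal I_Z\otimes T\P^3(d-1)$ is globally generated. At a given smooth point $p$ of $Z$, every endomorphism vanishing on $T_pZ$ is the linear part of a section. Hence a dense open set of sections define foliations that have a hyperbolic point on each component of $Z$ and, by Bertini's theorem, only isolated singularities off $Z$.
\end{remark}

For components of higher dimension, the only obstruction to $C^1$ invariance comes from the Chern classes of the ambient manifolds.

\begin{theorem}\label{chern}
Let $C$ have any dimension. Suppose that $\phi$ is a positive $C^1$ diffeomorphism and that $\phi^*c_i(TM')=c_i(TM)$ in $H^{2i}(C,\Q)$ for all $i$. Then $\mu(\fol,C)=\mu(\fol',C')$.
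\end{theorem}

\begin{corollary}\label{projective}
If $M=M'=\P^n$ and $\phi$ is a $C^1$ diffeomorphism near $C$, then $\mu(\fol,C)=\mu(\fol',C')$.
\end{corollary}

Theorems \ref{congruence} and \ref{curves} rest on the next two propositions. As in Section \ref{sec3}, we assume that $C=\sing(\fol)$. Put
\[
E=TM,\qquad E'=\phi^*TM',\qquad L=T_\fol,\qquad L'=\phi^*T_{\fol'},
\]
and let $s\colon L\to E$ and $s'\colon L'\to E'$ be the morphisms given by the two foliations. Let $\varepsilon=1$ if $\phi$ preserves the orientation of the manifolds, and $\varepsilon=-1$ otherwise.

\begin{proposition}\label{existence}
Suppose that $\phi$ preserves the orientation of the leaves. Then $L'$ can be identified with $L$, as a topological complex line bundle, in such a way that there is a comparison $(s,s',D,H)$ of degree $\varepsilon$ over $(M,M^*)$.
\end{proposition}

\begin{proposition}\label{vanishing}
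Suppose that $C$ is a curve and $\phi$ is positive. Let $p_1,\ldots,p_l$ be distinct points of $C$, each of which is a point of strict regularity of $\phi$ or, if $n=3$, a hyperbolic point of $\fol$. Then the comparison in Proposition \ref{existence} can be chosen so that $\delta$ restricts to zero in $H^{2n-2}(V_i,V_i\setminus C)$ for some neighborhood $V_i$ of each $p_i$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{congruence} and \ref{curves}]
By Remark \ref{conjugate}, applied to $\fol'$, we may assume that $\phi$ preserves the orientation of the leaves. Take a comparison as in Proposition \ref{existence}, and regard $\delta$ as an element of $H_2(C)$ by \eqref{duality}. Since $\phi_*[M]=\varepsilon[M']$, we have $\langle e(s'),[M]\rangle=\varepsilon\mu(\fol',C')$. Evaluating Proposition \ref{delta}(1) on $[M]$ gives
\begin{equation}\label{defect}
\mu(\fol',C')-\mu(\fol,C)=2\varepsilon\,\langle c_1(T_\fol),\delta\rangle.
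\end{equation}
This proves Theorem \ref{congruence}.

If $C$ is a curve, then $\delta=\sum\delta_Z[Z]$, where $Z$ runs over the irreducible components. The restriction of $\delta$ to an open set $V$ is $\sum\delta_Z[Z\cap V]\in H_2^{BM}(C\cap V)$. It vanishes only if $\delta_Z=0$ for every $Z$ that meets $V$. By Proposition \ref{vanishing}, we can thus arrange that $\delta_Z=0$ for all the components satisfying (2) or (3). The remaining ones satisfy (1) and contribute nothing to \eqref{defect}.
\end{proof}

\subsection{Proof of Proposition \ref{existence}}\label{construction}

Let $h$ be a continuous injective map from the closed ball of radius $\tau$ in a Euclidean space to another Euclidean space, with $h(0)=0$. For unit vectors $\xi$ put
\[
\Delta_\tau h(\xi)=\frac{h(\tau\xi)-h(-\tau\xi)}{2\tau}.
\]
This map is odd and has no zeros. If the two spaces are oriented and have the same dimension, its degree is the local degree of $h$. Indeed, $h(\tau\xi)-h(-\sigma\tau\xi)\neq0$ for $0\leq\sigma\leq1$.

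Choose Hermitian metrics on $M$, $M'$ and $L$. For $x\in M$ let
\[
f_x=\exp_{\phi(x)}^{-1}\circ\,\phi\circ\exp_x.
\]
Choose a continuous function $r>0$ on $M$ such that $f_x$ is defined and injective for $|\xi|\leq2r(x)$, and $f_x(\xi)$ is continuous in $(x,\xi)$. Any smaller function will also do. Define $D_x=\Delta_{r(x)}f_x$ on unit vectors, and extend it by $D(a\xi)=aD(\xi)$ for $a\geq0$. Then $D$ is odd and has degree $\varepsilon$.

For $x\in M^*$, let $\ell_x$ and $\ell'_x$ be the exponential maps of the leaves through $x$ and $\phi(x)$, for the induced metrics. Near the origins of $T_x\fol$ and $T_{\phi(x)}\fol'$, write
\[
\exp_x^{-1}\circ\,\ell_x=\id+q_x,\qquad\exp_{\phi(x)}^{-1}\circ\,\ell'_x=\id+q'_x,\qquad g_x=(\ell'_x)^{-1}\circ\phi\circ\ell_x.
\]
The maps $q_x,q'_x$ are smooth and vanish to second order at $0$, locally uniformly in $x$. The map $g_x$ is an orientation preserving local homeomorphism from $T_x\fol$ to $T_{\phi(x)}\fol'$, and it depends continuously on $x$. Moreover,
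\begin{equation}\label{commute}
f_x\circ(\id+q_x)=(\id+q'_x)\circ g_x.
\end{equation}

Put $\eta(x)=\min\{1/2,\operatorname{dist}(x,C)\}$. Choose a continuous function $\rho$ on $M^*$, with $0<\rho\leq r$, such that $g_x$ is defined and injective on the closed disc of radius $\rho(x)$, the map $q_x$ is $\eta(x)$-Lipschitz on this disc, and $q'_x$ is $\eta(x)$-Lipschitz on its image under $g_x$. Locally on $M^*$ every sufficiently small constant has these properties, so a partition of unity provides $\rho$.

We now deform the restriction of $D_x$ to the unit circle of $T_x\fol$. The deformation has five stages. It is continuous in $x\in M^*$ and passes through odd maps without zeros.

\smallskip
\noindent\emph{Stage 1.} Use $\Delta_\tau f_x$, with $\tau$ going from $r(x)$ to $\rho(x)$.

\smallskip
\noindent\emph{Stage 2.} Use $\Delta_{\rho(x)}\big(f_x\circ(\id+\sigma q_x)\big)$, with $\sigma$ going from $0$ to $1$.

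\smallskip
\noindent\emph{Stage 3.} Use $\Delta_{\rho(x)}\big((\id+\sigma q'_x)\circ g_x\big)$, with $\sigma$ going from $1$ to $0$.

\smallskip
The maps in parentheses are injective because $\eta\leq1/2$, and Stages 2 and 3 match by \eqref{commute}. We arrive at $B_x=\Delta_{\rho(x)}g_x$, an odd map of degree one with values in $T_{\phi(x)}\fol'\setminus0$.

\smallskip
\noindent\emph{Stage 4.} The quotient of $B_x$ by a complex-linear isomorphism is a map to $\C^*$ of degree zero, so it has a continuous logarithm. Hence there is a unique expression
\[
B_x(\xi)=e^{\omega_x(\xi)}\,b_x(\xi),
\]
where $b_x\colon T_x\fol\to T_{\phi(x)}\fol'$ is a complex-linear isomorphism and $\omega_x$ is a continuous complex function of mean zero on the unit circle. Both depend continuously on $x$. The function $\omega_x(\xi)-\omega_x(-\xi)$ takes values in $2\pi i\Z$, so it is constant; being odd, it is zero. Thus $e^{\sigma\omega_x}b_x$ is odd, and we use it with $\sigma$ going from $1$ to $0$.

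\smallskip
\noindent\emph{Stage 5.} Through $s$ and $s'$, the maps $b_x$ give an isomorphism $L\to L'$ over $M^*$. By Lemma \ref{extension} we deform it, through isomorphisms, to one that extends to an isomorphism over $M$. We use the latter to identify $L'$ with $L$. In particular, we recover the invariance of $c_1(T_\fol)$ proved in \cite{GSV}.

\smallskip
Let $G_\sigma$, $\sigma\in[0,1]$, be the whole deformation, parametrized so that Stage 5 occupies $[1/2,1]$. For $t\in S(L)$ over $M^*$, put $\xi=s(t)/|s(t)|$. Then $G_0(\xi)$ and $G_1(\xi)$ are positive multiples of $D(s(t))$ and $s'(t)$, respectively. Define
\[
H_\sigma(t)=\Big(\max\{1-2\sigma,0\}\,|D(s(t))|+\min\{2\sigma,1\}\,|s'(t)|\Big)\frac{G_\sigma(\xi)}{|G_\sigma(\xi)|}.
\]
Since $s$ and $s'$ vanish on $C$, this homotopy extends continuously by zero over $C$. So $(s,s',D,H)$ is a comparison. Note that $H_\sigma$ is complex-linear for $\sigma\geq1/2$.\qed

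\subsection{Proof of Proposition \ref{vanishing}}

We need three lemmas. In all of them $C$ is a curve, $\phi$ is positive and $p\in C$. Given holomorphic coordinates at $p$ and $\phi(p)$, we say that the comparison of \S\ref{construction} is \emph{adapted} to them if the metrics are Euclidean near these two points and $r$ is sufficiently small near $p$. In that case $f_x(\xi)=\phi(x+\xi)-\phi(x)$ for $x$ near $p$.

The first lemma follows \cite{Ros,FCR} in studying the derivative on limits of tangent lines. It uses the following fact of linear algebra \cite[Lemma 6.5]{FCR}. Let $A$ be an orientation preserving real-linear automorphism of $\C^n$ that maps $n-1$ linearly independent complex lines onto complex lines, preserving their orientations. Then the segment joining $A$ to its complex-linear part $A_0(\xi)=\frac12(A\xi-iA(i\xi))$ consists of invertible maps.

\begin{lemma}\label{regular}
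If $\phi$ is strictly regular at $p$, then $\delta$ vanishes near $p$ for an adapted comparison.
\end{lemma}

\begin{proof}
Let $A$ be the derivative of $\phi$ at $p$, and let $0<\epsilon<1$. For $r$ small and $x$ in a small neighborhood $V$ of $p$, the map $f_x-A$ is $\epsilon$-Lipschitz and $\eta(x)\leq\epsilon$. It follows that
\begin{equation}\label{close}
|D_x(\xi)-A\xi|\leq\epsilon,\qquad |G_\sigma(\xi)-A\xi|\leq N\epsilon\quad\text{in Stages 1--3},
\end{equation}
for all the unit vectors $\xi$ on which these maps are defined, where $N$ depends only on $A$. This is immediate for $D$ and for Stages 1 and 2. The vectors in Stage 3 have the form $B_x(\xi)+\sigma\zeta$ with $|\zeta|\leq\eta(x)|B_x(\xi)|$. Hence $|\zeta|\leq2\epsilon|B_x(\xi)+\zeta|$, and $B_x(\xi)+\zeta$ is the last vector of Stage 2. This gives \eqref{close}. In particular $\det A>0$, as $D$ has degree one.

Let $Y\subset\P^{n-1}$ be the compact set of limits of $T_x\fol$ as $x\to p$ in $M^*$. We claim that $Y$ contains $n-1$ independent lines. Otherwise, in suitable linear coordinates, all its lines lie in $\{z_{n-1}=z_n=0\}$. A generator $(v_1,\ldots,v_n)$ of $\fol$ then satisfies $|(v_{n-1},v_n)|\leq|(v_1,\ldots,v_{n-2})|$ near $p$. So $C$ is defined near $p$ by $n-2$ equations, which is impossible for a curve.

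Let $\Lambda\in Y$. Take $x_i\to p$ such that $T_{x_i}\fol\to\Lambda$ and $T_{\phi(x_i)}\fol'$ converges to a complex line $\Lambda'$. The maps $B_{x_i}$ take values in $T_{\phi(x_i)}\fol'$ and have degree one. Since $\epsilon$ is arbitrary in \eqref{close}, $A$ maps $\Lambda$ onto $\Lambda'$ and preserves orientation. By the fact recalled above, $(1-\lambda)A+\lambda A_0$ is invertible for $\lambda\in[0,1]$.

In unitary coordinates on $\Lambda$ and $\Lambda'$ we have $A(z)=az+b\bar z$ and $A_0(z)=az$, with $|b|<|a|$. Therefore $\re\langle A\xi,A_0\xi\rangle>0$ for unit vectors $\xi\in\Lambda$. By compactness of $Y$, this quantity has a positive lower bound on the unit vectors tangent to $\fol$ near $p$. We can now fix $\epsilon$, $r$ and $V$ so small that, over $V$, the maps $D^\lambda=(1-\lambda)D+\lambda A_0$ vanish only on the zero section, and
\begin{equation}\label{acute}
\re\langle G_\sigma(\xi),A_0\xi\rangle>0
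\end{equation}
in Stages 1--3.

Inequality \eqref{acute} persists in Stage 4. Indeed, $c=\langle b_x\xi,A_0\xi\rangle$ does not depend on the unit vector $\xi\in T_x\fol$, and $ce^{\omega_x}$ takes values in the right half-plane. For a suitable choice of $\log c$, the function $\log c+\omega_x$ thus takes values in the strip $|\operatorname{Im}|<\pi/2$. By convexity, the strip contains its mean $\log c$, and then all the values of $\log c+\sigma\omega_x$.

Over $V$, define complex-linear maps
\[
R_\sigma=(1-2\sigma)A_0\circ s+2\sigma H_{1/2}\quad(\sigma\leq\tfrac12),\qquad R_\sigma=H_\sigma\quad(\sigma\geq\tfrac12),
\]
and put $H^\lambda_\sigma=(1-\lambda)H_\sigma+\lambda R_\sigma$. For $\sigma\leq1/2$, inequality \eqref{acute} gives $\re\langle H^\lambda_\sigma(t),A_0s(t)\rangle>0$ over $V\setminus C$. For $\sigma\geq1/2$ we have $H_\sigma^\lambda=H_\sigma$. Hence $(s,s',D^\lambda,H^\lambda)$ is a family of comparisons over $(V,V\setminus C)$ that joins ours to a linear one. Proposition \ref{delta} finishes the proof.
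\end{proof}

We say that $\phi$ is \emph{fibered} at $p$ if there are holomorphic coordinates $(u,z)\in\C^{n-1}\times\C$ at $p$ and $(u',z')$ at $\phi(p)$ such that $z$ and $z'$ are first integrals of $\fol$ and $\fol'$, and $z'\circ\phi=\psi\circ z$ for an orientation preserving homeomorphism $\psi$ between open subsets of $\C$.

\begin{lemma}\label{fibered}
If $\phi$ is fibered at $p$, then $\delta$ vanishes near $p$ for a comparison adapted to these coordinates.
\end{lemma}

\begin{proof}
We work on a small ball $V$ around $p$, where we identify $S(L)$ with $V\times S^1$ by a unit section. The leaves lie in the affine hyperplanes on which $z$, respectively $z'$, is constant, and $f_x$ maps $\ker dz$ into $\ker dz'$. So in each of the five stages the $z'$-component of $H_\sigma$ is zero.

For $\lambda\in[0,1]$ put
\[
s_\lambda(t)=s(t)+\lambda t\frac{\partial}{\partial z},\qquad s'_\lambda(t)=s'(t)+\lambda t\frac{\partial}{\partial z'},
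\]
and let $h_\lambda(x,t)$ be the $z'$-component of $D(s_\lambda(t))$. Then $h_0=0$. For $\lambda>0$, the function $h_\lambda$ is a positive multiple of $\psi(z+at)-\psi(z-at)$, where $a=r(x)\lambda/|s_\lambda(1)|>0$. It is therefore odd, without zeros and of degree one in $t$. Since $V\times(0,1]$ is contractible, we can write $h_\lambda=te^{\omega}$ with $\omega$ continuous on $V\times(0,1]\times S^1$. As in Stage 4, $\omega$ is even in $t$.

Let $H^\lambda_\sigma$ be the map with the same $u'$-component as
\[
H_\sigma+(1-\sigma)(D\circ s_\lambda-D\circ s),
\]
and with $z'$-component $t\lambda^\sigma e^{(1-\sigma)\omega}$ for $\lambda>0$ and $0$ for $\lambda=0$. The modulus of this last component is at most $\max\{\lambda,|h_\lambda|\}$, so $H^\lambda_\sigma$ is continuous also at $\lambda=0$. It is an odd homotopy from $D\circ s_\lambda$ to $s'_\lambda$. It equals $H_\sigma$ for $\lambda=0$, and it has no zeros over $V$ for $\lambda>0$. Now apply Proposition \ref{delta} to the family $(s_\lambda,s'_\lambda,D,H^\lambda)$.
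\end{proof}

\begin{lemma}\label{hyperbolic}
If $n=3$ and $p$ is a hyperbolic point of $\fol$, then $\phi$ is fibered at $p$.
\end{lemma}

\begin{proof}
\emph{Step 1: a normal form for $\fol$.} This is the classical linearization argument for contractions, cf.\ \cite{Ste}. Let $v$ generate $\fol$ near $p$. Its linear part has rank two, so $C$ is smooth at $p$. The two nonzero eigenvalues are independent over $\R$. After multiplying $v$ by a constant, we may thus assume that both have real part $-1$ at $p$. Using holomorphic eigenvectors along $C$, choose coordinates $(u,z)=(x,y,z)$ centered at $p$ in which
\[
v=v_0+O(|u|^2),\qquad v_0=\lambda_1(z)x\frac{\partial}{\partial x}+\lambda_2(z)y\frac{\partial}{\partial y}.
\]
Let $\varphi_t$ and $\varphi^0_t$ be the flows of $v$ and $v_0$ in real time. For $t\geq0$, the orbits of $\varphi_t$ that start near $p$ stay near $p$ and satisfy $|u(t)|\leq e^{-0.9t}|u|$. Also $\|d\varphi^0_{-t}\|=O(e^{1.1t})$ near $p$. Hence
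\[
\frac{d}{dt}(\varphi^0_{-t}\circ\varphi_t)=\big(d\varphi^0_{-t}(v-v_0)\big)\circ\varphi_t=O(e^{-0.7t}|u|^2).
\]
So $\varphi^0_{-t}\circ\varphi_t$ converges to a holomorphic map $\id+O(|u|^2)$ that conjugates $v$ to $v_0$. After rescaling $x$ and $y$, we may assume that $\fol$ is generated by $x\,\partial/\partial x+\lambda(z)y\,\partial/\partial y$, with $\lambda(z)\notin\R$, on
\[
V=\{|x|<2,\ |y|<2,\ z\in\Omega\}.
\]
Here $\Omega$ is a disc centered at $0$, which we shrink when necessary. Put $V'=\phi(V)$.

\smallskip
\emph{Step 2: a holomorphic first integral for $\fol'$.} Let $\Sigma\subset\{x=1\}$ be a small bidisc centered at $o=(1,0,0)$, with $z$-factor $\Omega$. The holonomy of the circle $\{|x|=1,\ y=z=0\}$, suitably oriented, is $h(y,z)=(c(z)y,z)$, where $c=e^{\pm2\pi i\lambda}$ and $|c|<1$. Its iterates converge to $\Pi(y,z)=(0,z)$.

Composing $\phi$ with the projection along the plaques of $\fol'$, we get a homeomorphism $\theta$ from $\Sigma$ onto a holomorphic transversal $\Sigma'$ through $\phi(o)$. The map $\theta h\theta^{-1}$ is the holonomy of the image circle, so it is holomorphic. Its iterates converge locally uniformly to $\Pi'=\theta\Pi\theta^{-1}$, which is therefore a holomorphic retraction. The image of a holomorphic retraction is a complex submanifold, and here it is homeomorphic to a disc. Let $w$ be a holomorphic coordinate on this image, and define
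\[
\psi(z)=w(\theta(0,z)),\qquad z'=\psi\circ z\circ\phi^{-1}\colon V'\to\C.
\]
Then $\psi$ is a homeomorphism onto an open set. The function $z'$ is a continuous first integral of $\fol'|_{V'}$, and on $\Sigma'$ it equals the holomorphic function $w\circ\Pi'$. Transporting by holonomy, we see that $z'$ is holomorphic near every leaf of $\fol'|_{V'}$ that meets $\Sigma'$.

The leaf of $\fol|_V$ through $(x,y,z)$ consists of the points $(xe^t,ye^{\lambda(z)t},z)$ that lie in $V$, because the corresponding set of $t\in\C$ is convex. If $x\neq0$, this leaf meets $\Sigma$: take $t=-\log x+2\pi ik$, with $k$ a large integer of the appropriate sign. Thus $z'$ is holomorphic on $V'\setminus\phi(\{x=0\})$.

Exchanging $x$ and $y$, we obtain in the same way a function $\chi\circ z'$ that is holomorphic on $V'\setminus\phi(\{y=0\})$, where $\chi$ is a homeomorphism between plane domains. On $V'\setminus\phi(\{xy=0\})$ both functions are holomorphic, and $z'$ takes all its values there and is nowhere locally constant. It follows that $\chi$ is holomorphic, hence biholomorphic. So $z'$ is holomorphic on $V'\setminus C'$, and then on $V'$ by Riemann's extension theorem.

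The restriction of $z'$ to the curve $C'\cap V'$ is a homeomorphism onto $\psi(\Omega)$. Its inverse is continuous, and holomorphic away from the images of the singular points of $C'$. So the inverse is holomorphic everywhere. Thus $z'$ has a holomorphic section through $\phi(p)$, and it is part of a coordinate system $(u',z')$ at that point.

\smallskip
\emph{Step 3: $\psi$ preserves orientation.} Write $\phi(u,z)=(\phi_z(u),\psi(z))$ near $p$. The two coordinate axes of the surface $\{z=0\}$ are invariant and have intersection number $1$. Away from $\phi(p)$, their images are closed and are locally plaques. By the Remmert--Stein theorem, these images are analytic curves in the surface $\{z'=\psi(0)\}$. The map $\phi$ preserves their complex orientations, and their intersection number at $\phi(p)$ is positive. Hence $\phi_0$ preserves orientation. Finally, $(\phi_{\sigma z}(u),\psi(z))$, $\sigma\in[0,1]$, is a family of injective maps joining $\phi_0\times\psi$ to $\phi$. Since $\phi$ and $\phi_0$ preserve orientation, so does $\psi$.
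\end{proof}

To prove Proposition \ref{vanishing}, take coordinates on disjoint neighborhoods of the points $p_i$ and on their images. At the hyperbolic points use those of Lemma \ref{hyperbolic}. Choose the metrics and the function $r$ adapted to all of them, and apply Lemmas \ref{regular} and \ref{fibered}.\qed

\subsection{Proof of Theorem \ref{chern} and Corollary \ref{projective}}

We use the Nash blow-up of the foliation, which Sert\"oz \cite{Ser} applied to the computation of residues. Shrinking $M$ to a neighborhood that deformation retracts onto $C$, we may assume that $c(E)=c(E')$ in $H^*(M,\Q)$.

Let $X$ be the closure of $\{T_x\fol:x\in M^*\}$ in the bundle of complex lines of $TM$. It is an irreducible analytic variety. The projection $\nu\colon X\to M$ is proper and maps $X^*=\nu^{-1}(M^*)$ isomorphically onto $M^*$. Let $\Lambda\subset\nu^*TM$ be the tautological line bundle, and let $Q=\nu^*TM/\Lambda$. The section $\nu^*s$ comes from a section $s_1$ of $\Lambda\otimes\nu^*L^*$. By \eqref{whitney} and \eqref{mu},
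\begin{equation}\label{nash}
\mu(\fol,C)=\big\langle e(s_1)\smile c_{n-1}(Q\otimes\nu^*L^*),[X]\big\rangle,
\end{equation}
where $[X]\in H_{2n}(X,X^*)$ is the fundamental class. We use primes for the same objects on $M'$.

The complex lines form a closed subset of the bundle of oriented real planes. Hence $d\phi$ induces a homeomorphism $X\to X'$, by which we identify these spaces. It preserves the fundamental class, because it preserves orientation on $X^*$. The derivative also gives an orientation preserving real isomorphism $\Lambda\to\Lambda'$, whose complex-linear part is a complex isomorphism $b$.

Over $M^*$, the map $b$ corresponds through $s$ and $s'$ to an isomorphism $L\to L'$. Deform the latter by Lemma \ref{extension} to an isomorphism over $M$. With the resulting identifications $\Lambda=\Lambda'$ and $L=L'$, the sections $s_1$ and $s'_1$ are homotopic over $X^*$ through sections without zeros. Rescaled to have norm $(1-\sigma)|s_1|+\sigma|s_1'|$, the homotopy extends by zero to $X$. Thus $e(s_1)=e(s_1')$. Moreover $c(Q)=\nu^*c(E)/c(\Lambda)$ equals $c(Q')$ in rational cohomology. So the right side of \eqref{nash} is the same for $\fol$ and $\fol'$, which proves Theorem \ref{chern}.

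For the corollary, we compose $\phi$ with the conjugation of $\P^n$ if necessary, so that it preserves the orientation of the leaves. Let $d,d'$ be the degrees of the foliations, so that $T_\fol=\mathcal O(1-d)$. If $C$ is a point or $d=1$, then $\kappa(\fol,C)=0$ and Theorem \ref{congruence} applies. Otherwise $d\geq2$ and $d'\geq1$, since a foliation of degree zero has a single singular point. Let $h$ be the hyperplane class. By Proposition \ref{existence}, the equality $(d'-1)\phi^*h=(d-1)h$ holds off an analytic set of codimension at least two, and hence on $\P^n$. As $\phi^*h=\pm h$, we get $\phi^*h=h$. Therefore $\phi$ is positive and preserves the Chern classes of $\P^n$, and Theorem \ref{chern} applies near $C$.\qed

\end{document}
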